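\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DC}{\mathcal{C}_n}
\newcommand{\Dir}{\mathcal{E}_\mu}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{I}_n}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Spectral Gap Bound for Tensor Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

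\begin{abstract}
We give an elementary proof of the Mikulincer--Piana spectral gap bound for quartic tensor Ising models, with the constant $56$ improved to $48$. The proof uses a sum-of-squares identity on the two-dimensional faces of the hypercube and a bound on the discrete Hessian. We also show that the decomposition theorem from which the bound was first derived is vacuous as stated, and false once either of its two conflicting hypotheses is dropped.
\end{abstract}

\section{Introduction}
Spin systems at high temperature are expected to relax quickly, and one would like to certify this from a single norm of the interaction. For quadratic potentials on the hypercube, Eldan, Koehler and Zeitouni \cite{EKZ} did so by decomposing the measure into rank-one models. Mikulincer and Piana \cite{MP} took up quartic potentials. Their argument runs variants of stochastic localization several times in succession, and then applies Dobrushin's condition to the resulting low-rank models.

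In this note we estimate the generator directly. The results are as follows.
\begin{itemize}
\item We prove the spectral gap theorem of \cite{MP} with a better constant. The whole proof is in Sections \ref{sec:tensors}--\ref{sec:gap}, and uses only linear algebra and Taylor's theorem in one variable.
\item The same argument gives an explicit bound for every potential with a small discrete Hessian.
\item We settle the status of the decomposition theorem of \cite{MP}, which our proof does not use.
\end{itemize}

\paragraph{Glauber dynamics.}
Let $\mu(x)\propto\exp(H(x))$ be a probability measure on $\DC=\{-1,1\}^n$. Write $x^i$ for $x$ with its $i$-th coordinate flipped, and $x^{ij}=(x^i)^j$. For $\varphi:\DC\to\RR$, set
\[
c_i(x)=\frac{\mu(x^i)}{\mu(x)+\mu(x^i)},\qquad d_i\varphi(x)=\varphi(x^i)-\varphi(x).
\]
As in \cite{MP}, Glauber dynamics resamples each coordinate at rate one. Its generator and Dirichlet form are
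\[
L\varphi=\sum_i c_i\,d_i\varphi,\qquad
\Dir(\varphi)=-\EE_\mu[\varphi L\varphi]=\frac12\sum_i\EE_\mu\big[c_i(d_i\varphi)^2\big].
\]
The Poincar\'e constant $\CP(\mu)$ is the least $C$ such that $\var_\mu(\varphi)\le C\,\Dir(\varphi)$ for all $\varphi$. It is the reciprocal of the smallest non-zero eigenvalue of $-L$.

\paragraph{Tensor Ising models.}
We view a symmetric tensor $T\in(\RR^n)^{\otimes4}$ as a multilinear form, and write $T(x)=T(x,x,x,x)$. Its injective norm $\|T\|_\inj$ is the maximum of $|T(x,y,z,w)|$ over unit vectors. An entry $T_{ijkl}$ is \emph{diagonal} if it has a repeated index. Both notions extend to any order. We call $T$ \emph{positive semi-definite} if the $n^2\times n^2$ matrix $(T_{(ij),(kl)})$ is. This matrix annihilates antisymmetric $n\times n$ matrices, so \emph{positive definite} will mean positive definite on symmetric ones.

\paragraph{Contributions.}
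The following is our main result.

\begin{Thm}\label{thm:main}
Let $T$ be a positive semi-definite symmetric fourth-order tensor with $\|T\|_\inj<\frac1{48n}$, and let $\mu(x)\propto\exp(T(x))$ on $\DC$. Then
\[
\CP(\mu)\le\frac1{1-48n\|T\|_\inj}.
\]
\end{Thm}

This contains \cite[Theorem 1.2]{MP}, which is the same bound for positive definite $T$, with $56$ in place of $48$. We deduce it from a criterion in terms of the \emph{discrete Hessian} of $H$. This is the symmetric matrix $J(x)$ with zero diagonal and
\[
J_{ij}(x)=\frac{x_ix_j}{4}\big(H(x)-H(x^i)-H(x^j)+H(x^{ij})\big),\qquad i\ne j.
\]
Equivalently, it is the Hessian of the multilinear extension of $H$.

\begin{Thm}\label{thm:general}
Let $\mu(x)\propto\exp(H(x))$ on $\DC$ and let $0\le\beta<\frac12$. Suppose that
\begin{equation}\label{eq:hyp}
J(x)\preceq\beta\,\Id\quad\text{and}\quad\sum_jJ_{ij}(x)^2\le\beta^2\qquad\text{for all }x\in\DC,\ i\in[n].
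\end{equation}
Then $\CP(\mu)\le\frac1{1-2\beta}$.
\end{Thm}

Condition \eqref{eq:hyp} holds whenever $\|J(x)\|_\op\le\beta$ for all $x$. Thus tensors with zero diagonal, such as those of spin glasses, need no positivity assumption.

\begin{Cor}\label{cor:p}
Let $T$ be a symmetric tensor of order $p\ge2$ with zero diagonal entries, and suppose that $\kappa:=2p(p-1)n^{p/2-1}\|T\|_\inj<1$. Then $\mu(x)\propto\exp(T(x))$ satisfies $\CP(\mu)\le\frac1{1-\kappa}$.
\end{Cor}

For $p=4$ this reads $\kappa=24n\|T\|_\inj$. The spin glass bound \cite[Corollary 1.4]{MP} is based on $112n\|T\|_\inj$.

\paragraph{The decomposition theorem.}
The other main statement of \cite{MP} is its Theorem 1.1. It concerns $\mu\propto\exp(T)$ where $T$ is symmetric, positive definite, \emph{and} has zero diagonal entries. After absorbing the masses of the components into the mixing measure, its conclusion reads as follows.
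\begin{quote}
$(\mathrm D)$ For every $\varphi:\DC\to\RR$ and $\delta>0$, one can write $\mu=\int\nu\,\eta(\dd\nu)$, where $\eta$ is a probability measure on probability measures of the form
\[
\nu(x)\propto\exp\big(\langle u,x\rangle^2\langle v,x\rangle^2+\langle w,x\rangle^2+\langle\ell,x\rangle+\psi(x)\big),
\]
with $|u|^2,|v|^2\le2\sqrt{\|T\|_\inj}$, $|w|^2\le4n\|T\|_\inj$ and $\|\psi\|_\infty\le\delta$, in such a way that $\var_\mu(\varphi)\le\int\var_\nu(\varphi)\,\eta(\dd\nu)+\delta$.
\end{quote}

\begin{Prop}\label{prop:decomp}
\begin{enumerate}
\item[(i)] The only positive semi-definite symmetric fourth-order tensor with zero diagonal entries is $T=0$, and $(\mathrm D)$ holds for it.
\item[(ii)] For all large $n$, $(\mathrm D)$ fails for some positive definite symmetric $T$, and also for some symmetric $T$ with zero diagonal entries. In both cases $\|T\|_\inj$ can be arbitrarily small.
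\end{enumerate}
\end{Prop}

Part (i) proves \cite[Theorem 1.1]{MP} as stated, but only because the statement is vacuous. Part (ii) shows that neither hypothesis can be removed. In particular, the positive definite version, which is the one invoked in the proof of \cite[Theorem 1.2]{MP}, is false. This is why we regard the spectral gap bound as the theorem to be proved.

\paragraph{Further related works.}
With unspecified constants, and assuming that $\|J(x)\|_\op$ is small, Theorem \ref{thm:general} is due to Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV}. They combine a recursion of Adhikari, Brennecke, Xu and Yau \cite{ABXY} with spectral independence and the trickle-down theorem.

We use the Bochner, or integrated Bakry--\'Emery, method \cite{BE}, which compares $\EE_\mu[(L\varphi)^2]$ with $\Dir(\varphi)$. The device of splitting off a symmetrically weighted sum of squares is due to Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. See \cite{GJMPPS} for a recent application, and \cite{LL} for an account of recent developments.

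The closest argument is that of Wang \cite{Wang} for the Sherrington--Kirkpatrick model, and we follow its plan: expand each two-spin term while keeping its sign, then sum against the interaction matrix. Wang's two-spin estimate has an unspecified constant and an unspecified smallness threshold, so it does not give the constant in \cite{MP}. For pair interactions, Guo, Spielman and Zhang \cite{GSZ} obtain a sharper criterion through Lorentzian polynomials.

We add two ingredients. The first is a choice of weight, \eqref{eq:weight}, which reduces the two-spin estimate to a bound on the logistic function, with an explicit constant and no smallness assumption. The second is Lemma \ref{lem:hessian}, which handles the diagonal entries that every positive definite tensor has.

\paragraph{Overview.}
Section \ref{sec:tensors} bounds the discrete Hessian of a tensor, and Section \ref{sec:twospin} proves the two-spin inequality. Section \ref{sec:gap} combines them. Section \ref{sec:decomp}, which is independent of the rest, proves Proposition \ref{prop:decomp}.

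\paragraph{Conventions.}
We write $|\cdot|$ for the Euclidean norm, $e_1,\dots,e_n$ for the standard basis, and $\one=(1,\dots,1)$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$. For a fourth-order tensor they refer to its $n^2\times n^2$ matrix.

\section{Fourth-order tensors}\label{sec:tensors}
When $T$ has diagonal entries, its discrete Hessian is not the Euclidean Hessian $12\,T(x,x,\cdot,\cdot)$, and the difference can be of the same order. We control both through the symmetric matrices $M_u:=T(u,u,\cdot,\cdot)$, $u\in\RR^n$.

\begin{Lem}\label{lem:slice}
If $T$ is symmetric and positive semi-definite with $\|T\|_\inj=1$, then
\[
0\preceq M_u\preceq\tfrac12\big(|u|^2\Id+uu^\top\big).
\]
\end{Lem}
\begin{proof}
By homogeneity it suffices to bound $T(u,u,v,v)$ for unit vectors $u,v$. Testing positivity on $u\otimes v$ and on $u\otimes u-v\otimes v$ gives $0\le2T(u,u,v,v)\le T(u)+T(v)$. Hence
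\begin{align*}
16\,T(u,u,v,v)&\le2T(u)+12\,T(u,u,v,v)+2T(v)=T(u+v)+T(u-v)\\
&\le|u+v|^4+|u-v|^4=8\big(1+\langle u,v\rangle^2\big).\qedhere
\end{align*}
\end{proof}

\begin{Lem}\label{lem:hessian}
If $T$ is symmetric and positive semi-definite, then $H(x)=T(x)$ satisfies \eqref{eq:hyp} with $\beta=24n\|T\|_\inj$.
\end{Lem}
\begin{proof}
We may assume that $\|T\|_\inj=1$. Changing the signs of coordinates preserves the hypotheses and conjugates $J$ by a diagonal sign matrix, so we may also assume that $x=\one$. Let $y_i=\one-\frac23e_i$. Expanding $T(\one-2e_i-2e_j)$ and keeping the terms that contain both $e_i$ and $e_j$, we get for $i\ne j$
\begin{equation}\label{eq:expand}
J_{ij}=12\,T(\one,\one,e_i,e_j)-24\,T(e_i,e_i,y_i,e_j)-24\,T(e_j,e_j,y_j,e_i)+24\,T_{iijj}.
\end{equation}
We centre each term. Let $A=M_{\one}-\frac12\one\one^\top$, and let $B$ and $C$ have zero diagonal and off-diagonal entries
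\[
B_{ij}=T(e_i,e_i,y_i,e_j)-\tfrac14,\qquad C_{ij}=T_{iijj}-\tfrac14.
\]
The constants cancel in \eqref{eq:expand}, so $J$ is the off-diagonal part of
\[
N=12A-24(B+B^\top)+24C.
\]
Lemma \ref{lem:slice} bounds all three matrices.
\begin{itemize}
\item Taking $u=\one$ gives $\|A\|_\op\le\frac n2$ and $A_{ii}\ge-\frac12$.
\item Taking $u=e_i$ gives $|C_{ij}|\le\frac14$, so $\|C\|_\op\le\frac{n-1}4$.
\item With $G=\Id+e_ie_i^\top$, the case $u=e_i$ says that $-\frac14G\preceq M_{e_i}-\frac14G\preceq\frac14G$. So, for every unit vector $v\perp e_i$,
\[
\Big|\sum_jB_{ij}v_j\Big|=\big|\langle y_i,(M_{e_i}-\tfrac14G)v\rangle\big|\le\tfrac14\sqrt{\langle y_i,Gy_i\rangle\langle v,Gv\rangle}=\tfrac14\sqrt{n-1+\tfrac29}.
\]
Thus each row of $B$ has norm at most $\frac{\sqrt n}4$, and $\|B\|_\op\le\|B\|_\HS\le\frac n4$.
\end{itemize}
Therefore $\|N\|_\op\le6n+12n+6(n-1)=24n-6$ and $N_{ii}\ge-6$. Deleting the diagonal of $N$ leaves a matrix $J\preceq24n\,\Id$ whose rows have norm at most $24n$.
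\end{proof}

\section{A two-spin inequality}\label{sec:twospin}
Let $H$ be arbitrary, fix $\varphi:\DC\to\RR$, and define the functions
\[
g_i=\sqrt{c_i}\;d_i\varphi,\qquad a_i=x_i\sqrt{c_i}\,(1-c_i).
\]

\begin{Lem}\label{lem:twospin}
For all $i\ne j$,
\[
\EE_\mu\big[c_ic_j\,d_i\varphi\,d_j\varphi\big]\ge-\EE_\mu\Big[4J_{ij}\,(a_ig_i)(a_jg_j)+\tfrac45J_{ij}^2\,|g_ig_j|\Big].
\]
\end{Lem}
\begin{proof}
The cube is partitioned into faces $F=\{x,x^i,x^j,x^{ij}\}$, and on each of them
\[
\sum_{z\in F}d_i\varphi(z)\,d_j\varphi(z)=\big(\varphi(x)-\varphi(x^i)-\varphi(x^j)+\varphi(x^{ij})\big)^2.
\]
Hence $\sum_xr(x)\,d_i\varphi(x)\,d_j\varphi(x)\ge0$ for every $r\ge0$ that is constant on each face. We choose
\begin{equation}\label{eq:weight}
\frac1{r(x)}=\frac1{\mu(x)}+\frac1{\mu(x^i)}+\frac1{\mu(x^j)}+\frac1{\mu(x^{ij})}.
\end{equation}
Put $q=(1-c_i)(1-c_j)\in(0,1)$ and $D=4x_ix_jJ_{ij}$. Since $\frac{\mu(x)}{\mu(x^i)}=\frac{1-c_i}{c_i}$ and $\frac{\mu(x^i)\mu(x^j)}{\mu(x)\mu(x^{ij})}=e^{-D}$,
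\[
\frac{\mu c_ic_j}{r}=c_ic_j+(1-c_i)c_j+c_i(1-c_j)+qe^{-D}=1-q+qe^{-D}.
\]
Subtracting the non-negative sum $\sum_xr\,d_i\varphi\,d_j\varphi$ therefore gives
\begin{equation}\label{eq:k}
\EE_\mu\big[c_ic_j\,d_i\varphi\,d_j\varphi\big]\ge\EE_\mu\big[\sqrt{c_ic_j}\,k(D)\,g_ig_j\big],\qquad k(s):=1-\frac1{1-q+qe^{-s}}.
\end{equation}
For fixed $q$ we have $k(0)=0$ and $k'(0)=-q$. The function $y=(1-q)(1-k)$ is logistic: it takes values in $(0,1)$ and satisfies $y'=y(1-y)$. So $|y''|=|y(1-y)(1-2y)|\le\frac1{6\sqrt3}<\frac1{10}$. Moreover $1-q\ge\max(c_i,c_j)\ge\sqrt{c_ic_j}$. By Taylor's theorem,
\[
\sqrt{c_ic_j}\,\big|k(D)+qD\big|\le\frac{\sqrt{c_ic_j}}{1-q}\cdot\frac{D^2}{20}\le\frac45J_{ij}^2.
\]
Insert this into \eqref{eq:k}, and note that $\sqrt{c_ic_j}\,qD=4J_{ij}a_ia_j$.
\end{proof}

\section{Spectral gap estimates}\label{sec:gap}
\begin{proof}[Proof of Theorem \ref{thm:general}]
The function $\mu c_i(d_i\varphi)^2$ is invariant under $x\mapsto x^i$, and $c_i(x)+c_i(x^i)=1$. Hence $\sum_i\EE_\mu[c_i^2(d_i\varphi)^2]=\Dir(\varphi)$, and
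\[
\EE_\mu\big[(L\varphi)^2\big]=\Dir(\varphi)+\sum_{i\ne j}\EE_\mu\big[c_ic_j\,d_i\varphi\,d_j\varphi\big].
\]
Apply Lemma \ref{lem:twospin} to each cross term. We have $a_i^2=c_i(1-c_i)^2\le\frac4{27}$ and $|g_ig_j|\le\frac12(g_i^2+g_j^2)$. So \eqref{eq:hyp} gives, at every $x$,
\[
\sum_{i,j}4J_{ij}\,(a_ig_i)(a_jg_j)\le\frac{16}{27}\beta\sum_ig_i^2,\qquad
\sum_{i,j}J_{ij}^2\,|g_ig_j|\le\beta^2\sum_ig_i^2.
\]
Since $\EE_\mu\big[\sum_ig_i^2\big]=2\Dir(\varphi)$ and $\beta<\frac12$, we conclude that
\[
\EE_\mu\big[(L\varphi)^2\big]\ge\Big(1-\frac{32}{27}\beta-\frac85\beta^2\Big)\Dir(\varphi)\ge(1-2\beta)\,\Dir(\varphi).
\]
If $\varphi$ is an eigenfunction of $-L$ with eigenvalue $\lambda>0$, the left-hand side equals $\lambda\,\Dir(\varphi)$. Thus $\lambda\ge1-2\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:hessian}, Theorem \ref{thm:general} applies with $\beta=24n\|T\|_\inj$.
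\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:p}]
Here $T(x)$ is a multilinear polynomial, so $J(x)=p(p-1)\,T(x,\dots,x,\cdot,\cdot)$. Since $|x|=\sqrt n$, we get $\|J(x)\|_\op\le\kappa/2$, and Theorem \ref{thm:general} applies.
\end{proof}

\section{Low-rank decompositions}\label{sec:decomp}
Nothing above depends on this section. For part (ii) we take $\varphi$ to be the magnetization, and build a polynomial $f$ whose mean under $\mu$ is too large to be produced by components that preserve the mean of $\varphi$.

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
(i) The diagonal of the $n^2\times n^2$ matrix of $T$ consists of the entries $T_{ijij}$, which vanish. A positive semi-definite matrix with zero diagonal is zero. Then $\mu$ is uniform, and we may take $\eta$ to be the point mass at $\mu$.

(ii) We write $\EE_m$ for expectation under the product measure on $\DC$ with mean $m\in[-1,1]^n$, and $\sigma_k$ for the $k$-th elementary symmetric polynomial. The constants $c,C,K$ are positive and absolute, while $O_n(\cdot)$ hides constants that depend only on $n$.

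\emph{The tensors.} Let $R$ be a symmetric tensor with zero diagonal entries, whose other entries are independent uniform signs, up to symmetry. If $\|Q\|_\HS=1$, then $\langle R,Q\rangle$ is a Rademacher sum of variance at most $24$, so $\mathbb P(|\langle R,Q\rangle|>s)\le2e^{-s^2/48}$. Take union bounds over $\frac18$-nets of $(\mathbb S^{n-1})^4$ and of $(\mathbb S^{n^2-1})^2$, which have size at most $17^{4n}$ and $17^{2n^2}$. For some $K\ge1$, this yields a realization with
\[
\|R\|_\inj\le K\sqrt n,\qquad\|R\|_\op\le Kn.
\]
Replacing $R$ by $-R$ if necessary, assume that $\EE_0[\sigma_4(x)R(x)]\le0$.

Let $U$ be the symmetric tensor with $U(x)=|x|^4$. Then $\|U\|_\inj=1$, and $\langle M,UM\rangle=\frac13(\mathrm{Tr}\,M)^2+\frac23\|M\|_\HS^2$ for symmetric matrices $M$. For $\eps>0$, let $T$ be either
\[
\eps R\qquad\text{or}\qquad\eps(R+2Kn\,U).
\]
The first has zero diagonal entries and the second is positive definite. In both cases $\mu(x)\propto e^{\eps R(x)}$ and $\|T\|_\inj\le3Kn\eps$.

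\emph{The polynomial.} Consider the multilinear polynomial
\[
f(x)=6\sigma_2(x)-8\sigma_4(x)+\frac{R(x)}{K\sqrt n}.
\]
Since $\EE_0[f]=0$ and $\EE_0[R(x)^2]=24^2\binom n4$,
\begin{equation}\label{eq:lower}
\EE_\mu[f]=\eps\,\EE_0[fR]+O_n(\eps^2)\ge c\,n^{7/2}\eps-O_n(\eps^2).
\end{equation}
For $m\in[-1,1]^n$, put $s_k=\sum_im_i^k$. Newton's identities give
\[
6\sigma_2(m)-8\sigma_4(m)=-3s_2-s_2^2+2s_4+O_n(|m|\,|s_1|).
\]
As $s_4\le s_2$ and $R(m)\le K\sqrt n\,s_2^2$, it follows that
\begin{equation}\label{eq:product}
\EE_m[f]=f(m)\le-|m|^2+O_n(|m|\,|s_1|).
\end{equation}

\emph{The components.} Suppose that $(\mathrm D)$ holds for $\varphi(x)=\sum_ix_i$ and $\delta=\eps^2$. By symmetry $\EE_\mu[\varphi]=0$, so the variance condition says that
\begin{equation}\label{eq:means}
\int(\EE_\nu[\varphi])^2\,\eta(\dd\nu)\le\eps^2.
\end{equation}
Fix a component $\nu$, and put $m_i=\tanh\ell_i$ and $h(x)=\langle u,x\rangle^2\langle v,x\rangle^2+\langle w,x\rangle^2$. Then $\|h\|_\infty=O_n(\eps)$, and $\nu$ is the product measure with mean $m$ reweighted by $e^{h+\psi}$. Uniformly in $m$, we therefore have
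\[
\EE_\nu[\varphi]=s_1+O_n(\eps),\qquad\EE_\nu[f]=f(m)+\mathrm{Cov}_m(f,h)+O_n(\eps^2).
\]
The covariance is a polynomial in $m$ with coefficients $O_n(\eps)$, so it equals $\EE_0[fh]+O_n(\eps|m|)$. Using the term $-|m|^2$ in \eqref{eq:product} to absorb the errors that are linear in $|m|$, we obtain
\begin{equation}\label{eq:component}
\EE_\nu[f]\le\EE_0[fh]+O_n\big(\eps^2+(\EE_\nu[\varphi])^2\big).
\end{equation}

It remains to bound $\EE_0[fh]$. The quadratic part of $h$ contributes
\[
6\big(\langle w,\one\rangle^2-|w|^2\big)\le24n^2\|T\|_\inj.
\]
The coefficients of $f$ are bounded, so $\EE_0[f^2]\le Cn^4$. By the H\"older and Khintchine inequalities, the quartic part of $h$ then contributes at most $Cn^2|u|^2|v|^2\le4Cn^2\|T\|_\inj$. After enlarging $C$, this gives $\EE_0[fh]\le Cn^3\eps$. Integrating \eqref{eq:component} and using \eqref{eq:means},
\[
\EE_\mu[f]\le Cn^3\eps+O_n(\eps^2).
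\]
For large $n$ and all sufficiently small $\eps$, this contradicts \eqref{eq:lower}.
\end{proof}

The same proof applies if the constants $2$ and $4$ in $(\mathrm D)$ are replaced by any other absolute constants.

\end{document}
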